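\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}

\title{Time Dilation and the Deng--Hou--Yu Non-blowup Criterion
for 3-D Euler Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By comparing the maximum vorticity at two times whose distances to the
final time have a fixed ratio, we give a short direct proof of the
non-blowup theorem of Deng, Hou and Yu for the 3-D incompressible Euler
equations. One linear change of variables replaces their iteration, and
their assumption that the maximum vorticity is monotone is not needed.
\end{abstract}

\section{Introduction}

An ideal incompressible fluid filling $\R^3$ moves according to the
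Euler equations
\begin{equation}\label{euler}
 u_t+(u\cdot\nabla)u=-\nabla p,\qquad \nabla\cdot u=0,\qquad
 u|_{t=0}=u_0 .
\end{equation}
The lifetime of a smooth solution is decided by the vorticity
$\omega=\nabla\times u$, which obeys
\begin{equation}\label{vort}
 \omega_t+(u\cdot\nabla)\omega=(\nabla u)\,\omega .
\end{equation}
Indeed, Beale, Kato and Majda \cite{BKM} proved that the solution
continues past a time $T$ whenever
$\Omega(t)=\|\omega(\cdot,t)\|_{L^\infty}$ is integrable on $[0,T)$.
Some hypothesis is needed to secure this: the recent preprints
\cite{OAI,Z,ABC} present constructions of finite time blow-up for the
unforced Euler equations.

One source of such hypotheses is the geometry of vortex lines.
Constantin, Fefferman and Majda \cite{CFM} used the regularity of the
direction $\xi=\omega/|\omega|$, and C\'ordoba and Fefferman \cite{CF}
excluded the collapse of regular vortex tubes. Both works concern
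regions of fixed size. Deng, Hou and Yu \cite{DHY1} found a criterion
that involves a single vortex line segment carrying vorticity
comparable to $\Omega(t)$. The segment may shrink like $(T-t)^\beta$,
and the velocity on it may grow like $(T-t)^{-\alpha}$, provided that
$\alpha+\beta<1$. They later treated $\alpha+\beta=1$ under a condition
on the constants \cite{DHY2}. Their criteria have been used to examine
the computations in \cite{HL,GG,LH}.

The proof in \cite{DHY1} is by contradiction. After three lemmas, it
selects times $t_k$ at which $\Omega$ grows by a fixed factor, bounds
from below the length of a segment transported from $t_{k+1}$ back to
$t_k$, and derives the recursion $T-t_{k+1}\le(T-t_k)^{1+\delta}$. It
then uses the monotonicity of $\Omega$ to bound $\int\Omega\,dt$ by a
series, which is rearranged and summed. Hou and Shi \cite{HS} found
another route, through a differential inequality for the mean of
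$|\omega|$ on the segment. Their segments need not be nested. On the
other hand, they place the largest vorticity at one endpoint, restrict
the speed of the other endpoint, and use the size of the tangential
velocity instead of its oscillation. Their theorem therefore has
hypotheses that the theorem of \cite{DHY1} does not have.

The key to our proof is that the times to be compared can be chosen in
advance, without looking at $\Omega$. We show that, for an explicit
constant $R$ and all $t$ near $T$,
\begin{equation}\label{idea}
 \Omega(t)\le 2R\;\Omega\bigl(T-4R(T-t)\bigr).
\end{equation}
On integration in $t$, the dilation of time contributes a factor
$1/(4R)$. Hence the integral of $\Omega$ is at most a constant plus one
half of itself, and so it is bounded. There is no sequence of times, no
recursion and no series, and monotonicity plays no part.

The geometric ingredients are not new. The use of $\nabla\cdot\xi$ to
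compare vorticity along a vortex line, the transport of a late segment
into the earlier ones, and the estimate for the rate of change of its
length all come from \cite{DHY1}. The one-sided comparison
\eqref{short} below appears, in essence, in Deng--Hou--Li--Yu
\cite[Section 4]{DHLY} and Grafke--Grauer \cite[Section 2.2]{GG}.
Absorbing half of an integral is also a familiar device. Our
contribution is to arrange these facts so that they give \eqref{idea},
and to conclude from it in one step; we have not found this argument in
the literature. All the geometric facts are proved below. We quote only
two classical results, the Beale--Kato--Majda theorem and Cauchy's
vorticity formula, both of which are also quoted in \cite{DHY1}.

Section 2 contains the statements, some remarks and an example.
Section 3 contains the proofs.

\vspace{0.2in}
\noindent{\bf Notations}

\begin{itemize}
\item $T<\infty$ is the time at which blow-up is to be excluded.
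\item $X(a,t,\tau)$ is the position at time $\tau$ of the particle that
is at $a$ at time $t$. Either of the two times may be the earlier one.
\item A vortex line segment at time $t$ is a compact arc, traversed
once, of an integral curve of $\xi(\cdot,t)$ in the set where
$\omega(\cdot,t)\ne0$.
\item The curvature $\kappa\ge0$ and the unit normal $n$ of a vortex
line are given by $(\xi\cdot\nabla)\xi=\kappa n$. We put $n=0$ where
$\kappa=0$.
\end{itemize}

\section{Main Results and Their Consequences}

As in \cite{DHY1}, we consider a smooth solution of \eqref{euler} on
$[0,T)$ that decays at infinity, in the sense that
\begin{equation}\label{class}
 u\in C([0,T);H^m(\R^3))\cap C^1([0,T);H^{m-1}(\R^3)),\qquad m\ge7/2 .
\end{equation}
In particular, $\Omega$ is continuous on $[0,T)$. We say that there is
\emph{no blow-up up to time $T$} if $u$ extends in this class to a
longer interval.

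Given vortex line segments $L_t$, let $L(t)$ be the length of $L_t$,
and set
\begin{gather*}
 U_\xi(t)=\max_{x,y\in L_t}\bigl|(u\cdot\xi)(x,t)-(u\cdot\xi)(y,t)\bigr|,
 \qquad U_n(t)=\sup_{L_t}|u\cdot n|,\\
 M(t)=\max\Bigl(\max_{L_t}|\nabla\cdot\xi|,\ \max_{L_t}\kappa\Bigr).
\end{gather*}
Our first statement is the main theorem of Deng, Hou and Yu
\cite[Theorem 2]{DHY1}, without the assumption that $\Omega$ is
increasing.

\begin{thm}\label{main}
Let $T_0\in[0,T)$ and $c_0>0$, and let $L_t$, $T_0\le t<T$, be vortex
line segments such that
\begin{equation}\label{nested}
 X(L_\tau,\tau,t)\supseteq L_t\qquad\text{for }T_0\le\tau\le t<T
\end{equation}
and $\max_{L_t}|\omega(\cdot,t)|\ge c_0\Omega(t)$. Suppose that there
are constants $\alpha\in(0,1)$, $\beta\in\R$, $C_U,C_0\ge0$ and $c_L>0$
such that, on $[T_0,T)$,
\begin{enumerate}
\item $U_\xi(t)+U_n(t)M(t)L(t)\le C_U(T-t)^{-\alpha}$,
\item $M(t)L(t)\le C_0$,
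\item $L(t)\ge c_L(T-t)^\beta$.
\end{enumerate}
If $\beta<1-\alpha$, then there is no blow-up up to time $T$.
\end{thm}

Hypotheses that hold only for $t$ sufficiently close to $T$, as allowed
in \cite{DHY1}, are covered by increasing $T_0$. From now on we write
\[
 R=e^{C_0}/c_0 .
\]
Since necessarily $c_0\le1$, we have $R\ge1$.

We make two remarks. First, the proof gives the explicit bound
\begin{equation}\label{bound}
 \int_0^T\Omega(t)\,dt\le2\int_0^{t_1}\Omega(t)\,dt ,
\end{equation}
where $t_1<T$ depends only on $T_0$, $T$ and the constants in the
theorem. Second, the family $L_t$ need not be continuous in $t$. Beyond
\eqref{class}, the only smoothness we use is that $\omega(\cdot,t)$ is
$C^1$ near $L_t$, which is already implicit in the definition of
$M(t)$.

The same proof, with a different dilation factor, reaches the endpoint
$\beta=1-\alpha$. Criteria of this kind, each with its own condition on
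the constants, were obtained in \cite{DHY2,HS}.

\begin{thm}\label{critical}
The conclusion of Theorem \ref{main} also holds for $\beta=1-\alpha$,
provided that some $\lambda>1$ satisfies
\begin{equation}\label{crit}
 \frac R\lambda+\frac{C_U}{c_L}\,
 \frac{\lambda^{1-\alpha}-1}{1-\alpha}<1 .
\end{equation}
\end{thm}

The following example shows the limit of the method.

\begin{example}
Let $R=1$. At $\lambda=1$ the left side of \eqref{crit} has value $1$
and derivative $C_U/c_L-1$, so \eqref{crit} can be met whenever
$C_U<c_L$. Now consider
\[
 u=\frac1{T-t}\Bigl(-\frac{x_1+x_2}2,\ \frac{x_1-x_2}2,\ x_3\Bigr),
 \qquad p=\frac{x_1^2+x_2^2-4x_3^2}{4(T-t)^2},
\]
one of the classical linear solutions of \eqref{euler}
\cite[Chapter 1]{MB}. Its vorticity is $(0,0,(T-t)^{-1})$, so
$\int_0^T\Omega\,dt=\infty$. The segments
$L_t=\{(0,0,z):0\le z\le(T-t)^{1-\alpha}\}$ satisfy \eqref{nested} and
conditions 1--3 with $\beta=1-\alpha$, $R=1$ and $C_U=c_L=1$. This flow
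has infinite energy, but our estimate of $\int\Omega\,dt$ makes no use
of decay at infinity. Thus no argument of this kind can relax $C_U<c_L$
to $C_U\le c_L$.
\end{example}

\section{Proofs of the Two Theorems}

We first state the two classical results that we use. Both hold for
solutions in the class \eqref{class}.
\begin{itemize}
\item \emph{The Beale--Kato--Majda theorem} (\cite{BKM}; see \cite{KP}
for non-integer $m$). If $\int_0^T\Omega(t)\,dt<\infty$, then there is
no blow-up up to time $T$.
\item \emph{Cauchy's formula} \cite[Section 1.6]{MB}. For
$t,\tau\in[0,T)$ and $a\in\R^3$,
\begin{equation}\label{cauchy}
 \omega(X(a,t,\tau),\tau)=\nabla_aX(a,t,\tau)\,\omega(a,t).
\end{equation}
(By \eqref{vort}, both sides solve the same linear differential
equation in $\tau$, and they agree at $\tau=t$.)
\end{itemize}

\subsection{Size of the Vorticity on a Segment}

Let $s$ denote arc length on $L_t$. Expanding
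$\nabla\cdot(|\omega|\xi)=0$ gives
\begin{equation}\label{div}
 \partial_s\log|\omega|=-\nabla\cdot\xi .
\end{equation}
By condition 2, the oscillation of $\log|\omega|$ on $L_t$ is therefore
at most $C_0$. Since $|\omega|\ge c_0\Omega(t)$ at some point of $L_t$,
we get
\begin{equation}\label{lower}
 |\omega(x,t)|\ge\Omega(t)/R>0\qquad\text{for all }x\in L_t .
\end{equation}
(The other criterion of \cite{DHY1}, Theorem 1 there, is the integrated
form of \eqref{div} combined with the Beale--Kato--Majda theorem, and
needs no simplification.)

\subsection{Backward Transport of a Segment}

Follow $L_t$ back to an earlier time $\tau$. If $\Omega(\tau)$ is much
smaller than $\Omega(t)$, the segment must lose most of its length on
the way. The velocity limits how much it can lose.

\begin{lem}\label{back}
For $T_0\le\tau\le t<T$,
\begin{equation}\label{key}
 1\le R\,\frac{\Omega(\tau)}{\Omega(t)}
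   +\frac{C_U}{L(t)}\int_\tau^t(T-r)^{-\alpha}\,dr .
\end{equation}
\end{lem}

\begin{proof}
Fix $t$, and parametrize $L_t$ by $x(s)$, $0\le s\le L(t)$, with
$x'(s)=\xi(x(s),t)$. For $T_0\le r\le t$ put
\[
 \gamma(s,r)=X(x(s),t,r),\qquad
 \ell(r)=\int_0^{L(t)}|\gamma_s(s,r)|\,ds .
\]
By \eqref{nested}, $\gamma(\cdot,r)$ is a subarc of $L_r$. Hence
$\ell(r)\le L(r)$, and $\ell(t)=L(t)$. By \eqref{cauchy},
\begin{equation}\label{tangent}
 \gamma_s(s,r)=\frac{\omega(\gamma(s,r),r)}{|\omega(x(s),t)|},
\end{equation}
so \eqref{lower} gives
\begin{equation}\label{short}
 \ell(\tau)\le R\,\frac{\Omega(\tau)}{\Omega(t)}\,L(t).
\end{equation}

Next, evaluate $u$, $\xi$, $\kappa$ and $n$ at $(\gamma(s,r),r)$. Then
$\partial_r\gamma_s=\partial_su$. By \eqref{tangent} we also have
$\gamma_s=|\gamma_s|\,\xi\ne0$, and hence
$\partial_s\xi=|\gamma_s|\,\kappa n$. Integration by parts and
condition 1 yield
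\begin{align*}
 \ell'(r)=\int_0^{L(t)}\xi\cdot\partial_su\,ds
 &=\bigl[u\cdot\xi\bigr]_{s=0}^{s=L(t)}
   -\int_0^{L(t)}\kappa\,(u\cdot n)\,|\gamma_s|\,ds\\
 &\le U_\xi(r)+U_n(r)M(r)L(r)\le C_U(T-r)^{-\alpha}.
\end{align*}
Thus $L(t)\le\ell(\tau)+C_U\int_\tau^t(T-r)^{-\alpha}\,dr$. Insert
\eqref{short} and divide by $L(t)$.
\end{proof}

\subsection{Dilation of Time and the Vorticity Integral}

\noindent{\bf Proof of Theorem \ref{main}:}
Put $\tau(t)=T-4R(T-t)$, so that $\tau(t)<t$. For $\tau=\tau(t)$,
condition 3 bounds the last term of \eqref{key} by
\[
 \frac{C_U(4R)^{1-\alpha}}{c_L(1-\alpha)}\,(T-t)^{1-\alpha-\beta},
\]
which tends to $0$ as $t\nearrow T$. Choose $t_1<T$ so that, for all
$t\in[t_1,T)$, this bound is at most $1/2$ and $\tau(t)\ge T_0$.
Lemma \ref{back} then gives
\[
 \Omega(t)\le2R\,\Omega(\tau(t)),\qquad t_1\le t<T .
\]
Since $d\tau=4R\,dt$, for every $t_2\in(t_1,T)$ we obtain
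\begin{equation}\label{absorb}
 \int_{t_1}^{t_2}\Omega(t)\,dt
 \le\frac12\int_{\tau(t_1)}^{\tau(t_2)}\Omega(\tau)\,d\tau
 \le\frac12\int_0^{t_2}\Omega(t)\,dt .
\end{equation}
These integrals are finite because $t_2<T$. It follows that
$\int_0^{t_2}\Omega\,dt\le2\int_0^{t_1}\Omega\,dt$. Letting
$t_2\nearrow T$ gives \eqref{bound}, and the Beale--Kato--Majda theorem
applies. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{critical}:}
Let $\theta$ be the second term on the left of \eqref{crit}. Then
$\theta<1$ and $q=R/(\lambda(1-\theta))<1$. Put
$\tau(t)=T-\lambda(T-t)$, and define $t_1$ by $\tau(t_1)=T_0$. Lemma
\ref{back} did not use any relation between $\alpha$ and $\beta$. For
$t\in[t_1,T)$ and $\tau=\tau(t)$, condition 3 with $\beta=1-\alpha$
bounds the last term of \eqref{key} by $\theta$. Hence
$\Omega(t)\le q\lambda\,\Omega(\tau(t))$, and \eqref{absorb} holds with
$q$ in place of $1/2$. We conclude that
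\[
 \int_0^T\Omega(t)\,dt\le\frac1{1-q}\int_0^{t_1}\Omega(t)\,dt<\infty ,
\]
and again there is no blow-up up to time $T$. \qed

\end{document}
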